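\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\A{\mathbb A}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cK{\mathcal K}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cW{\mathcal W}\def\cL{\mathcal L}
\def\p{\mathfrak p}\def\n{\mathfrak n}\def\bd{\mathbf d}\def\eps{\varepsilon}
\def\GL{\mathrm{GL}}\def\GU{\mathrm{GU}}\def\Sym{\mathrm{Sym}}\def\Hom{\mathrm{Hom}}
\def\Fil{\mathrm{Fil}}\def\diag{\mathrm{diag}}

\begin{document}
\title{On the rationality of higher regulators of Picard modular surfaces}
\author{Claude}
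\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Beilinson's regulator formula with rational coefficients, and with no undetermined algebraic factor, for the motives of stable generic cuspidal representations of $\GU(2,1)$. The formula holds for all the motivic classes of Loeffler--Skinner--Zerbes in motivic weight $\le -3$, without regularity assumptions. With coefficients in the Hecke field, we show that the constant left undetermined by Shi is a normalized period of the determinant motive, and that its square lies in the Hecke field. We also find exactly when the Gysin map defining these classes vanishes on boundary motives.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
By Dirichlet's formula, the leading coefficient at $0$ of a Dedekind zeta function is a rational multiple of the regulator of the units. Beilinson's conjectures \cite{Bei85} predict the same rationality for every motive, with motivic cohomology in place of units.

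Classes in the motivic cohomology of Picard modular surfaces were constructed by Pollack--Shah \cite{PS18} for trivial coefficients and by Loeffler--Skinner--Zerbes \cite{LSZ22} for general coefficients. Shi \cite{Shi25} expressed the regulator of the latter as a non-critical $L$-value times a non-zero constant $C$, built from Whittaker and Deligne periods. He left open whether $C$ is even algebraic. In this paper we determine $C$ precisely enough to obtain Beilinson's rationality statement.

\subsection{Statement of the main results}
Let $E$ be an imaginary quadratic field, $G=\GU(2,1)$ and $H=\GL_2\boxtimes E^\times\subset G$. Let $\iota\colon Y\to S$ be the associated map of Shimura varieties. Let $V=V^{a,b}\{r,s\}$ be an algebraic representation of $G$ (see \S\ref{ss:groups}) with
\begin{equation}\label{eq:range}
0\le -r\le a,\qquad 0\le -s\le b,
\end{equation}
and put $n=a+b+r+s$. Then $V|_H$ contains the symmetric power $W=\Sym^nV_2$ of the standard representation of $\GL_2$. Beilinson's Eisenstein symbol and the Gysin map give
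\[
\cE is^n_M\colon\mathcal B_n\longrightarrow \mathrm H^1_M(Y,W(1))\xrightarrow{\ \iota_*\ }\mathrm H^3_M(S,V(2)).
\]

\subsubsection{The geometric result}
\begin{theorem}\label{thm:boundary}
Assume \eqref{eq:range}. The morphism of boundary motives \eqref{eq:theta} induced by the Gysin map is zero if and only if $(r,s)\ne(0,0)$. In that case the classes $\cE is_M^n(\phi)$ come from motivic cohomology with compact support. If moreover $a,b>0$, they come from the interior motive.
\end{theorem}

\begin{remark}
The last assertion is stated in \cite[Theorem 1.3]{Shi25}. The argument there deduces the vanishing of a morphism from that of its realization, which requires more than conservativity. Our proof avoids this step.
\end{remark}

\subsubsection{Results on special values of $L$-functions}
Let $\pi$ be a globally generic cuspidal representation of $G(\A)$ which is cohomological for $V(2)$, with central character $\omega$. We assume that $\pi$ is \emph{stable}: the base change $\Pi$ of $\pi|_{\mathrm U(2,1)}$ to $\GL_3(\A_E)$ is cuspidal. Its motive $M=M(\pi)$ then has rank $3$ over $E$, and rank $6$ when viewed over $\Q$, as in \cite{Shi25}. By a motive we mean the system of realizations cut out by Hecke operators.

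Let $F\supset E$ be a CM field over which $\pi_f$ is defined, and let $F^+$ be its maximal totally real subfield. For $n\ge1$, the module $\mathrm{Ext}^1_{\mathrm{MHS}^+_\R}(\R(0),M)$ is free of rank one over $F\otimes_\Q\R$. It contains Deligne's $F$-structure $\cD(\pi)$, recalled in \S\ref{sec:main}. It also contains $\cK(\pi)$, the multiplicity space of $\pi_f$ in the Hecke module generated by the regulators of the classes $\cE is_M^n(\phi)$. Beilinson's formula is the identity $\cK(\pi)=L(M,0)\cD(\pi)$.

The determinant $\wedge^3M$ has the $L$-function of an algebraic Hecke character. Let $\eps(\pi)$ be the period of $\wedge^3M$ divided by the period of that character (Definition \ref{def:periods}).

\begin{theorem}\label{thm:main}
Let $\pi$ be stable and generic. Assume \eqref{eq:range} and $n\ge1$. Then
\[
\cK(\pi)=C\cdot L(M,0)\,\cD(\pi)\qquad\text{with}\qquad C=\eps(\pi).
\]
Moreover $C^2\in F^\times$ and $C\overline C\in (F^+)^\times$.
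\end{theorem}

\begin{corollary}\label{cor:main}
Under the same hypotheses, Beilinson's formula $\det\cK=L(\,\cdot\,,0)\,\cD$ holds exactly for the following motives:
\begin{enumerate}
\item $M$ with coefficients in any totally real subfield of $F$, in particular in $\Q$;
\item the base change of $M$ to any abelian extension of $E$ of even degree, with coefficients in $F$;
\item $M$ with coefficients in $F$, if $\pi$ is the twist by an algebraic Hecke character of a self-dual representation $\pi_0$ with trivial central character and $\pi_{0,f}$ defined over $E$.
\end{enumerate}
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item In \cite[Theorem 1.5]{Shi25} it is shown that $C\in(F\otimes\C)^\times$, assuming also $a,b>0$, $(r,s)\neq(0,0)$ and $a+r\ne b+s$. Theorem \ref{thm:main} removes these three hypotheses. It implies the algebraicity of $C$ predicted in \cite[Remark 1.6]{Shi25}. Algebraicity alone would imply none of the statements of Corollary \ref{cor:main}.
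\item Case (3) includes the symmetric square of any non-CM newform of weight $\ge4$ with rational coefficients, twisted by Hecke characters in the above range.
\item Genericity is necessary, since otherwise the integral of \S\ref{sec:integral} vanishes and $\cK(\pi)=0$.
\item We do not prove that $C\in F^\times$ for every $\pi$. By Theorem \ref{thm:main}, this is equivalent to the period relation predicted for $\wedge^3M$ by Deligne's conjecture on motives of rank one \cite[Conjecture 8.1]{Del79}. We also do not treat the integrality of the classes, or the injectivity of the regulator on the whole motivic cohomology.
\end{itemize}
\end{remark}

\subsection{An overview of the proof}
For Theorem \ref{thm:boundary}, we decompose the boundary motives under a local Hecke operator at the cusp, in the manner of Looijenga--Rapoport \cite{LoR91}. Wildeshaus's results \cite{Wil15} give the motivic weights of the summands, and the morphism vanishes by orthogonality of weights.

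For Theorem \ref{thm:main}, we first pair the regulator with a cusp form, following \cite{Bei86,Kin98,Shi25}. The result is $L(M,0)$ times a Whittaker period $\Omega$ and explicit factors. The main step is the relation
\[
\Omega(\pi)\,Q(\pi)\in(2\pi i)^{1-\kappa}\,p(\omega)\,F^\times
\]
of Theorem \ref{thm:period}. Here $Q(\pi)$ is the Petersson norm of a rational holomorphic form, $p(\omega)$ is a CM period and $-\kappa$ is the weight of the coefficient system. We prove it by computing one non-zero central $L$-value in two ways. Linear algebra then gives $C=\eps(\pi)$. Applying this to both $\pi$ and $\bar\pi$ gives the rationality assertions.

Comparing periods through a critical value is a method of Harris \cite{Har04}, used for regulators by Lemma \cite{Lem17}. Our two computations of the central value are variants of known ones: the doubling method of \cite{Har97,Har08,GL16}, and Oh's interpretation of the Gelbart--Piatetski-Shapiro integral in coherent cohomology (see \cite{Oh22}). We give proofs because every CM period, Gauss sum and power of $2\pi i$ matters. For the same reason we recompute the archimedean integral. Unlike the formula in \cite{Shi25}, ours does not depend on the parity of $a-b$.

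\subsection{Structure of the paper}
Sections \ref{sec:notation} and \ref{sec:prelim} fix the rational structures. Section \ref{sec:boundary} proves Theorem \ref{thm:boundary}. Section \ref{sec:integral} computes the zeta integral, and Section \ref{sec:pairing} applies it to the regulator. Section \ref{sec:periods} establishes the period relations. Section \ref{sec:main} proves Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Notations and Conventions}\label{sec:notation}
\begin{itemize}
\item We write $\lambda=2\pi i$. From now on $\pi$ always denotes a representation.
\item We fix $E=\Q(\sqrt{-D})\subset\C$, with quadratic character $\epsilon$ and norm $\mathrm N$. The letter $\sigma$ denotes an element of $\mathrm{Aut}(\C/E)$, and $u_\sigma\in\hat\Z^\times$ is its image under the cyclotomic character. Thus $\epsilon(u_\sigma)=1$.
\item For a CM field $F\supset E$ put $F_\R=F\otimes_\Q\R=\prod_\tau\C$, where $\tau$ runs over the $E$-embeddings $F\to\C$. An object over $F$ gives a family of complex objects indexed by $\tau$. Its integrals and $L$-values are regarded as elements of $F_\R$. An element $x\in F_\R$ lies in $F$ if and only if $\sigma(x_\tau)=x_{\sigma\tau}$ for all $\sigma,\tau$.
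\item We write $x\sim y$ if $x\in F^\times y$. This may be checked after enlarging $F$.
\item For an algebraic Hecke character $\eta$ of $E$, put $\eta^c(z)=\eta(\bar z)$. Define $\kappa(\eta)$ by $\eta_\infty(t)=t^{-\kappa(\eta)}$ for $t\in\R^\times$.
\item At finite places, compact open subgroups have rational volume. At infinity, compact groups have volume one, and symmetric spaces carry invariant top-degree forms which are $E$-rational at the base point chosen below. Integrals over Shimura varieties are multiplied by the volume of the level subgroup.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Groups and representations}\label{ss:groups}
Let $G$ be the similitude group of the Hermitian space $\mathcal V=E^3$ whose matrix has antidiagonal entries $\delta^{-1},1,-\delta^{-1}$, where $\delta=\sqrt{-D}$. Let $\mu$ be the similitude character, $U=\ker\mu$, $T=\mathrm{Res}_{E/\Q}\mathbb G_m$ the centre, and $\bd=\det/\mu\colon G\to T$. Since $\mu=\mathrm N\circ\bd$, we have $G(k)=T(k)U(k)$ for every $\Q$-algebra $k$.

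The group $H=\{(g,z)\in\GL_2\times T:\det g=z\bar z\}$ is embedded with $g$ in the four corners and $z$ in the middle. Let $N$ be the upper unipotent subgroup of $G$, let $N_H=N\cap H$ be its centre, and put $a(t)=\diag(t,1,t^{-1})$.

The representation $V^{a,b}$ of $G_E$ is the Cartan product of $\Sym^a\mathcal V$ and $\Sym^b\overline{\mathcal V}$. The symbols $\{r,s\}$ and $(2)$ denote the twists by $\bd^r\bar\bd^s$ and $\mu^2$.

Choose an $E$-basis $e_1,e_2,e_3$ with Gram matrix $\diag(1,1,-1)$, such that $e_1+e_3$, $e_2$, $e_1-e_3$ are multiples of the three standard vectors. In this basis let $X_{ij}$ be the elementary matrices, and take $h(z)=\diag(z,z,\bar z)$ as base point. Its centralizer $K_\infty$ and the spaces
\[
\p^+=\langle X_{13},X_{23}\rangle,\qquad \p^-=\langle X_{31},X_{32}\rangle
\]
are defined over $E$. Weights for $\mathrm U(2)\times\mathrm U(1)$ are written $(x,y;z)$, and $y$ is called the \emph{middle weight}.

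\subsection{Rational structures and CM periods}
Canonical models over $E$ are normalized so that the standard representation corresponds to $\mathrm H_1$ of the universal abelian scheme. A representation $\rho$ of $K_\infty$ over $E$ gives a vector bundle $[\rho]$ over $E$. Its complex sections are functions on $G(\Q)\backslash G(\A)$ with $f(gk)=\rho(k)^{-1}f(g)$. We use the following facts, for $G$ and for the other PEL data below.

\begin{fact}[\cite{Har86,Har90,Har97,Mil90}]\label{fact:bundles}\leavevmode
\begin{enumerate}
\item These $E$-structures are compatible with tensor operations, Hecke operators, morphisms of Shimura data, and canonical and subcanonical extensions. They are preserved by homogeneous differential operators defined over $E$.
\item The map $f\mapsto\bar f$ takes rational sections and classes for $(G,h)$ to rational ones for $(G,\bar h)$, where $\bar h(z)=h(\bar z)$.
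\end{enumerate}
\end{fact}

An algebraic Hecke character $\eta$ with values in $F$ is a section of $[\eta_\infty^{-1}]$ on the Shimura variety of $(T,z\mapsto z)$. Define $p(\eta)\in F_\R^\times/F^\times$ by requiring that $p(\eta)\eta$ be $F$-rational. Then
\begin{equation}\label{eq:cm}
p(\eta\eta')\sim p(\eta)p(\eta'),\qquad p(|\cdot|_E)\sim\lambda,\qquad
\overline{p(\eta)}\sim p(\bar\eta^c)\sim\lambda^{-\kappa(\eta)}p(\eta^c)^{-1}.
\end{equation}
The second relation is the period of $\Q(-1)$. The third follows from Fact \ref{fact:bundles}(2) and $\eta\bar\eta=|\cdot|_E^{-\kappa(\eta)}$.

If $\nu_0$ is a finite order Hecke character of $\Q$, then $\gamma=p(\nu_0\circ\mathrm N)$ is a Gauss sum. The reciprocity law and the classical formula for Dirichlet $L$-values give
\begin{equation}\label{eq:gauss}
\sigma(\gamma_\tau)=\nu_{0,\sigma\tau}(u_\sigma)\gamma_{\sigma\tau},\qquad
L(k,\nu_0)\sim\lambda^k\gamma\quad\text{if $k\ge1$ and $\nu_{0,\infty}(-1)=(-1)^k$.}
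\end{equation}

\subsection{Cohomology and Hodge decomposition}
Let $R$ be any irreducible representation of $G_E$. Write the highest weight of $R^\vee|_U$ as $(\ell_1-1,\ell_2,\ell_3+1)$, so that $\ell_1>\ell_2>\ell_3$. Three discrete series are cohomological for $R$: the holomorphic one $\pi_1$, the generic one $\pi_2$ and the antiholomorphic one $\pi_3$. The minimal $K_\infty$-types of $\pi_1$ and $\pi_2$ are
\[
\vartheta_1=(\ell_1,\ell_2+1;\ell_3-1),\qquad\vartheta_2=(\ell_1,\ell_3;\ell_2).
\]
Let $\pi$ be stable and cohomological for $R$. Let $\pi_F$ be a model of $\pi_f$ over $F$, and put $\kappa=\kappa(\omega)$. We write $\pi\otimes\eta$ for $\pi\otimes(\eta\circ\bd)$. This twist replaces $(\Pi,\omega)$ by $(\Pi\otimes\eta/\eta^c,\ \omega\eta^2/\eta^c)$. Also $\bar\pi=\pi^\vee\otimes|\cdot|_E^{-\kappa}$.

\begin{fact}[\cite{Rog90,LR92,Clo90,Car12}]\label{fact:stable}\leavevmode
\begin{enumerate}
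\item For all $\tau$ and $i$, the representation $\pi_{f,\tau}\otimes\pi_i$ is cuspidal and stable, with multiplicity one. It is essentially tempered at every place.
\item The Hecke eigenvalues of $\pi_f$ occur in $\mathrm H^*(S,R)$ and $\mathrm H^*_c(S,R)$ only in the cuspidal part of degree $2$.
\item At almost all places of $E$, the Euler factors of the \'etale realization of $M(\pi)$ are those of $L(M,z):=L(z-1,\Pi\otimes\omega^{-1})$. All finite Euler factors of the latter have coefficients in $F$.
\end{enumerate}
\end{fact}

Let $M_B$ and $M_{dR}$ be the multiplicity spaces of $\pi_F$ in $\mathrm H^2(S(\C),R)\otimes_EF$ and $\mathrm H^2_{dR}(S,[R])\otimes_EF$. Both have dimension $3$. The Hodge decomposition splits $M_B\otimes_FF_\R=M_{dR}\otimes_FF_\R$ into three lines, coming from $\pi_1,\pi_2,\pi_3$. Choose generators $f_i=f_i(\pi)$ of these lines whose images in $\mathrm{gr}_{\Fil}M_{dR}\otimes F_\R$ are $F$-rational. For $x\in\pi_F$, we view $f_i(x)$ as a harmonic form. The algebraic trace on $S$ is $\lambda^{-2}\int_S$, so
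\begin{equation}\label{eq:PD}
\int_Sf_i(\pi)\wedge f_{4-i}(\pi^\vee)\sim\lambda^2,\qquad \int_Sf_i(\pi)\wedge f_j(\pi^\vee)=0\quad\text{if } i+j\ne4.
\end{equation}

We need an explicit description of $f_2$. Let $(R^\vee)_0$ be the $K_\infty$-type $(\ell_1-1,\ell_3+1;\ell_2)$ of $R^\vee$. Realize $K_\infty$-types over $E$ on binary forms. Then $f_2(x)$ is the composite
\begin{equation}\label{eq:harmonic}
\p^-\otimes\p^+\otimes R^\vee\to\p^-\otimes\p^+\otimes(R^\vee)_0\to\vartheta_2\xrightarrow{\ v\mapsto\varphi_{v,x}\ }\{\text{cusp forms}\},
\end{equation}
where the first map is the projection and the second is multiplication of binary forms. This defines $\varphi_{v,x}$.

The graded pieces of the de Rham complex are the bundles attached to Kostant's complex $\Hom(\wedge^\bullet\p^+,R)$, which splits over $E$ (see \cite{HZ01}). Hence the Dolbeault form
\begin{equation}\label{eq:dolbeault}
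\p^-\otimes\rho^\vee\to\vartheta_2\xrightarrow{\ v\mapsto\varphi_{v,x}\ }\{\text{cusp forms}\},\qquad\rho^\vee=(\ell_1,\ell_3+1;\ell_2-1),
\end{equation}
defines an $F$-rational class in $\mathrm H^1$ of the subcanonical extension of $[\rho]$.

\begin{definition}\label{def:periods}
Fix a non-zero $F$-valued sesquilinear form $(\ ,\ )$ on $\pi_F$ which is invariant under $U(\A_f)$, and a basis $b_M$ of $\wedge^3M_B$. Define $Q(\pi)$, $\Delta(\pi)$ and $\eps(\pi)$ in $F_\R^\times/F^\times$ by
\[
\int_Sf_1(x)\wedge\overline{f_1(x')}=Q(\pi)(x,x'),\qquad f_1\wedge f_2\wedge f_3=\Delta(\pi)b_M,\qquad
\eps(\pi)=\frac{\Delta(\pi)}{\lambda^3p(\omega^2\omega^c)}.
\]
The first integral uses a Betti-rational pairing of $R$ with $\bar R$. Up to $E^\times$, it is the Petersson product on $U(\Q)\backslash U(\A)$.
\end{definition}

\part{The vanishing on the boundary}

\section{The Gysin map on boundary motives}\label{sec:boundary}
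Let $j$ and $i$ be the inclusions of $S$ and of its cusps in the Baily--Borel compactification. Let $j'$ and $i'$ be the same maps for $Y$, and let $q$ be the map on cusps. View $V$ and $W$ as Hecke-equivariant relative Chow motives, as in \cite[\S8]{LSZ22}. The Gysin map induces a morphism of Beilinson motives
\begin{equation}\label{eq:theta}
\Theta\colon q_*i'^*j'_*W(1)[1]\longrightarrow i^*j_*V(2)[3].
\end{equation}
Its source is an Artin--Tate motive. Its target is of abelian type \cite[\S\S3--4]{Wil15}.

\begin{fact}[{\cite[\S1, in particular Theorems 1.12 and 1.13]{Wil15}}]\label{fact:wild}
Motives of abelian type form a pseudo-abelian triangulated category with a bounded weight structure, whose heart consists of finite-dimensional Chow motives. The Hodge realization is conservative on this category. An object has weights $\le w$ (resp.\ $\ge w$) if and only if each $\mathrm H^k$ of its covariant realization has weights $\le w+k$ (resp.\ $\ge w+k$).
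\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
The coefficients contain $\Q$, so we may work over $\overline\Q$, one cusp of $Y$ at a time. After translating by $H(\Q)$, the cusp is the standard one, on components uniformized by neat groups $\Gamma_H\subset\Gamma$. Write $\Theta\colon B'\to B$ for the map on stalks. Let $\n$ and $\n_H$ be the Lie algebras of $N$ and $N_H$. By Poincar\'e duality on the links of the cusps and Nomizu's theorem, the realization of $\Theta$ in degree $-k$ is the natural map
\[
\mathrm H_k(\n_H,W)\to \mathrm H_k(\n,V).
\]
On both sides, the part on which $a(t)$ acts by $t^e$ is pure of weight $-n-e$ \cite{BW04,Anc17}. By Kostant's theorem the exponents $e$ are as follows:
\[
\begin{array}{|c|c|c|c|}\hline
\mathrm H_0(\n_H,W)&\mathrm H_1(\n_H,W)&\mathrm H_0(\n,V)&\mathrm H_1(\n,V)\\\hline
-n&n+2&-a-b&1-a,\ 1-b\\\hline
\end{array}
\]
If $(r,s)=(0,0)$, then $n=a+b$ and $W$ contains the lowest weight line of $V$. The map on $\mathrm H_0$ is then bijective, so $\Theta\ne0$. Assume from now on that $(r,s)\ne(0,0)$, that is, $n<a+b$.

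\smallskip\noindent\textbf{Step I.} We construct an endomorphism of $\Theta$. Put $g=a(2)$ and $\Gamma^1=\Gamma\cap g^{-1}\Gamma g$. Define $\Gamma_H^1$ in the same way. The elements $1$ and $g$ give two finite \'etale maps from level $\Gamma^1$ to level $\Gamma$, both preserving the standard cusp. Their traces are morphisms $\mathrm{tr}_1,\mathrm{tr}_g\colon B^1\to B$, where $B^1$ is the stalk at level $\Gamma^1$. They act on $\mathrm H_*(\n,V)$ as $1$ and $g$. By conservativity $\mathrm{tr}_1$ is invertible, and we set $\mathsf U=\mathrm{tr}_g\circ\mathrm{tr}_1^{-1}$. The same construction gives an endomorphism $\mathsf U'$ of $B'$.

Traces and Gysin maps are both counits $f_!f^!\to\mathrm{id}$, and $W\to V$ is $H$-equivariant. Transitivity of counits therefore gives $\mathsf U\Theta=\Theta\mathsf U'$.

\smallskip\noindent\textbf{Step II.} We decompose $B$ and $B'$. Extend $\mathsf U$ to an endomorphism of a finite weight tower of $B$. An endomorphism of a finite-dimensional Chow motive is killed by a non-zero polynomial \cite{Kim05}. By induction along the tower, the product of such polynomials for the graded pieces kills $\mathsf U$. The same holds for $\mathsf U'$. Hence there are decompositions $B=\bigoplus B_e$ and $B'=\bigoplus B'_e$ into generalized eigenspaces for the eigenvalues $2^e$; any other summand has zero realization and so vanishes. The morphism $\Theta$ maps $B_e'$ to $B_e$.

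\smallskip\noindent\textbf{Step III.} We compare weights. The only non-zero $B'_e$ are those with $e=-n$ and $e=n+2$. They have homology only in degree $k=0$ and $k=1$ respectively. By the table, in both cases $B_e$ has homology only in degrees $>k$. By Fact \ref{fact:wild}, $B'_e$ is pure of weight $k-n-e$, while $B_e$ has weights $\ge k+1-n-e$. Orthogonality gives $\Hom(B'_e,B_e)=0$. Thus $\Theta=0$.

Finally, the restriction of a Gysin class to the boundary factors through $\Theta$. By the localization triangle, the class lifts to cohomology with compact support. For $a,b>0$, the map forgetting supports factors through the interior motive \cite[\S3]{Wil15}.
\end{proof}

\part{Connection to L-values}

\section{Computation of the integral}\label{sec:integral}
In this section $\pi$ is stable and generic, and $R$ is arbitrary.

\subsection{The archimedean Whittaker function}
Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{\lambda x}$. Let $\psi_N$ be its composite with a non-zero $\Q$-linear form on $N/N_H$. The Lie algebra $\n_E$ has the basis
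\[
P=X_{12}+X_{32},\qquad P'=X_{21}-X_{23}=-\bar P,\qquad Z=X_{11}-X_{13}+X_{31}-X_{33}.
\]
On these, the differential of $\psi_N$ takes the values $\lambda\beta$, $-\lambda\bar\beta$ and $0$, for some $\beta\in E^\times$. Put $\varrho=2|\lambda\beta|$, so that $\varrho^2=-4\lambda^2\beta\bar\beta$. Put $d=\ell_1-\ell_3$. Let $v_i=\mathsf x^i\mathsf y^{d-i}$ be the monomial basis of $\vartheta_2$, where $v_i$ has weight $(\ell_3+i,\ell_1-i;\ell_2)$. The following is the formula of Koseki--Oda \cite{KO95} in this rational basis.

\begin{lemma}\label{lem:whittaker}
The Whittaker model $v\mapsto\cW_v$ of $\pi_2$ can be normalized so that
\[
\cW_{v_i}(a(t))=\lambda^{d+2}(2\lambda\beta/\varrho)^l\,t^{d+2}K_l(\varrho t),\qquad l=i-\ell_1+\ell_2.
\]
If $k\ge1$ and $k+d+l$ is even, then $\int_0^\infty\cW_{v_i}(a(t))t^{k-2}d^\times t\in\lambda^{2-k}E^\times$.
\end{lemma}

\begin{proof}
Every $K_\infty$-type of $\pi_2$ has dimension at least $d+1$. So the maps $\p^\pm\otimes\vartheta_2\to\pi_2$ factor through multiplication of binary forms. That is,
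\[
X_{13}v_i=X_{23}v_{i+1},\qquad X_{32}v_i=-X_{31}v_{i+1}.
\]
The element $A=X_{13}+X_{31}$ acts on functions of $a(t)$ as $\partial=t\,\frac{d}{dt}$. We have $X_{23}=X_{21}-P'$ and $X_{32}=P-X_{12}$, and
\[
2X_{13}=A-Z+X_{11}-X_{33},\qquad 2X_{31}=A+Z-X_{11}+X_{33}.
\]
If we write $\cW_{v_i}(a(t))=t^{d+2}y_l(t)$, the two relations become
\[
(\partial-l)y_l=2\lambda\bar\beta t\,y_{l+1},\qquad(\partial+l+1)y_{l+1}=-2\lambda\beta t\,y_l.
\]
These are Bessel's recurrences. Their solutions of moderate growth are the multiples of $y_l=(2\lambda\beta/\varrho)^lK_l(\varrho t)$. The integral therefore equals
\[
\lambda^{d+2}(2\lambda\beta)^l\varrho^{-(k+d+l)}\,2^{k+d-2}\,\Gamma\Big(\frac{k+d+l}2\Big)\Gamma\Big(\frac{k+d-l}2\Big).
\]
Both arguments of $\Gamma$ are positive integers, and $\varrho^2\in\lambda^2\Q^\times$.
\end{proof}

\subsection{The global integral}
By uniqueness of Whittaker models and Hilbert's Theorem 90, the Whittaker models $x\mapsto\cW_{x,\tau}$ of the $\pi_{f,\tau}$ can be normalized so that
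\begin{equation}\label{eq:whitgal}
\sigma(\cW_{x,\tau}(g))=\cW_{x,\sigma\tau}(a(u_\sigma)g)\qquad(x\in\pi_F).
\end{equation}

\begin{definition}
The \emph{Whittaker period} $\Omega(\pi)\in F_\R$ is defined, up to $F^\times$, by the condition that the global Whittaker function of $\varphi_{v,x}$ be $\Omega(\pi)\cW_v\cW_x$.
\end{definition}

Put $\nu=\omega|_{\A^\times}$ and $\nu_0=\nu|\cdot|^\kappa$, a character of finite order. For $m\in\Z$, let $I(m,\nu)$ be the space of smooth $F$-valued functions on $\GL_2(\A_f)$ satisfying
\begin{equation}\label{eq:induced}
\phi\left(\begin{pmatrix}y_1&*\\0&y_2\end{pmatrix}g\right)=|y_1/y_2|^m\,\nu(y_2)^{-1}\phi(g).
\end{equation}
Suppose that some $v=v_i$ has middle weight $0$. Let $\phi_\infty$ be the function on $\GL_2(\R)^+$ which satisfies \eqref{eq:induced}, has weight opposite to that of $v$, and has $\phi_\infty(1)=1$. Let $\cE(\phi)$ be the Eisenstein series of $\phi_\infty\phi$, pulled back to $H(\A)$. Put
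\[
\mathcal Z(x,\phi)=\int_{\A^\times H(\Q)\backslash H(\A)}\varphi_{v,x}(g)\,\cE(\phi)(g)\,dg .
\]

\begin{proposition}\label{prop:zeta}
Suppose that $k=2m-\kappa$ is $1$ or at least $3$. As $x\in\pi_F$ and $\phi\in I(m,\nu)$ vary, the integrals $\mathcal Z(x,\phi)$ span
\[
F\cdot\lambda^{2-4m}\,p(\omega\omega^c)^{-2}\,\Omega(\pi)\,L(m,\Pi^\vee\otimes\omega).
\]
\end{proposition}

\begin{proof}
We use the unfolding and the unramified computation of Gelbart and Piatetski-Shapiro \cite{GPS84}, \cite[Proposition 3.11]{PS18}. For a large finite set $\Sigma$ of primes they give
\[
\mathcal Z(x,\phi)=\Omega(\pi)\,\mathcal Z_\infty\,\mathcal Z_\Sigma\,\frac{L^\Sigma(m,\Pi^\vee\otimes\omega)}{L^\Sigma(k,\nu_0)},\qquad
\mathcal Z_\Sigma=\int_{\Q_\Sigma^\times N_H(\Q_\Sigma)\backslash H(\Q_\Sigma)}\cW_x(g)\phi(g)\,dg .
\]
For $k=1$ this holds by analytic continuation in $m$. By temperedness the local integrals converge, and the Euler factors at $\Sigma$ lie in $F^\times$. The bilinear form $\mathcal Z_\Sigma$ is not zero \cite[Lemma 7.4]{PS18}, so it is non-zero on some rational pair $(x,\phi)$.

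First, consider $\mathcal Z_\infty$. The base point $w_0$ of the half-plane lies in $E$. In the coordinates $w=u+t^2w_0$, the rational form $dw\wedge d\bar w/(w-\bar w)^2$ is $t^{-2}du\,d^\times t$ up to $E^\times$. So $\mathcal Z_\infty$ is, up to $E^\times$, the integral of Lemma \ref{lem:whittaker} with $l=\ell_2$. The action of $-1$ shows that $k\equiv\ell_1+\ell_2+\ell_3\equiv d+l\pmod 2$. Hence $\mathcal Z_\infty\sim\lambda^{2-k}$.

Second, $\mathcal Z_\Sigma$ is the value of a rational function of the $p^{-m}$, $p\in\Sigma$, whose Laurent coefficients are finite sums. We may therefore apply $\sigma$ under the integral. Use \eqref{eq:whitgal} and replace $g$ by $a(u_\sigma)^{-1}g$. This gives
\[
\sigma(\mathcal Z_{\Sigma,\tau})=\nu_{0,\sigma\tau}(u_\sigma)\,\mathcal Z_{\Sigma,\sigma\tau}\cdot\nu_{0,\sigma\tau}(u_\sigma)^{-2}
=\nu_{0,\sigma\tau}(u_\sigma)^{-1}\mathcal Z_{\Sigma,\sigma\tau},
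\]
since $\phi(\diag(u^{-1},u)g)=\nu_0(u)^{-1}\phi(g)$ for $u\in\hat\Z^\times$. By \eqref{eq:gauss} we get $\mathcal Z_\Sigma\in\gamma^{-1}F$ and $L^\Sigma(k,\nu_0)\sim\lambda^k\gamma$.

Finally, $\gamma\sim\lambda^\kappa p(\omega\omega^c)$. The product of the factors is $\lambda^{2-2k}\gamma^{-2}\sim\lambda^{2-4m}p(\omega\omega^c)^{-2}$.
\end{proof}

\section{Pairing with the motivic classes}\label{sec:pairing}
In this section $R=V(2)$, condition \eqref{eq:range} holds and $n\ge1$. Thus $\kappa=n+4$. The Hodge types of $f_1,f_2,f_3$ are
\begin{equation}\label{eq:types}
(-r,-2-a-b-s),\qquad(-1-a-r,-1-b-s),\qquad(-2-a-b-r,-s).
\end{equation}
An element of $\mathrm{Ext}^1_{\mathrm{MHS}^+_\R}(\R(0),M)$ is represented by a class $\mathsf r\in M_B\otimes_FF_\R$, unique modulo $f_1$ and $f_3$. By \eqref{eq:PD} it is determined by its pairing with $f_2(\pi^\vee)$. The form $f_2(\pi^\vee)$ is given by \eqref{eq:harmonic} with $R$ in place of $R^\vee$.

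\begin{lemma}\label{lem:branching}
The projection $W(2)\subset R\to R_0$ is non-zero on exactly one weight line of $W(2)$. This line has middle weight $0$.
\end{lemma}

\begin{proof}
The space $R_0$ contains the highest weight line for the flag $\langle e_1\rangle\subset\langle e_1,e_3\rangle$. It is stable under $\GL(\langle e_1,e_2\rangle)$, so it also contains the highest weight line for $\langle e_1+e_2\rangle\subset\langle e_1+e_2,e_3\rangle$. The orbit of this flag under $\GL(\langle e_1,e_3\rangle)$, and hence under $H$, is open in the flag variety. So the $H$-translates of $R_0$ span $R$.

Consider a Hermitian form on $R\otimes\C$ invariant under the compact group for which $e_1,e_2,e_3$ are orthonormal. The space $W(2)^\perp$ is $H$-stable and proper, so it does not contain $R_0$. Thus $W(2)$ has non-zero projection to $R_0$. The weight lines of $W(2)$ all have middle weight $0$ and have distinct last weights, while the last weight is constant on $R_0$. So only one line contributes.
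\end{proof}

\begin{proposition}\label{prop:reg}
As $\mathsf r$ runs over $\cK(\pi)$, the values $\int_S\mathsf r\wedge f_2(\pi^\vee)$ fill out
\[
F\cdot\lambda^6\,p(\omega\omega^c)^2\,\Omega(\pi^\vee)\,L(M,0).
\]
\end{proposition}

\begin{proof}
First, we recall the regulator of the Eisenstein symbol \cite[\S\S2--3]{Bei86}, \cite[\S6.3]{Kin98}. We identify $\mathcal B_n$ with the space of rational residues at the cusps. We use Betti bases for all Tate twists, and regard the classes on $Y$ as having values in $W\otimes\mu^2$. Let $b_1,b_2$ be the standard basis of $V_2$, and let $w$ be the coordinate for which $wb_1+b_2$ spans $\Fil^0V_2$.

A residue is a smooth $\Q$-valued function $\phi$ on $\GL_2(\A_f)$ such that $\phi\cdot(wb_1+b_2)^ndw$ is invariant under the rational Borel subgroup. Its rationality means left invariance under $\diag(\hat\Z^\times,1)$. After extension of scalars, $\mathcal B_n$ is therefore the sum of the spaces $I(-1,\nu')$ with $\nu'_\infty(t)=t^{n+4}$. The regulator of the symbol with residue $\phi$ is represented by the Eisenstein series of the pair $(\phi\,\alpha_0,\ \phi\,(wb_1+b_2)^ndw)$, where
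\[
\alpha_0=\frac12\int_{\bar w}^w(zb_1+b_2)^ndz=\frac{w-\bar w}{2(n+1)}\sum_{j=0}^n(wb_1+b_2)^j(\bar wb_1+b_2)^{n-j}.
\]
These series converge absolutely because $n\geq1$. Denote the first by $\alpha(\phi)$.

Second, the Gysin map is the push-forward of tempered currents \cite[\S2]{BCLRJ24}. The form $f_2(\pi^\vee)(x)$ is closed and rapidly decreasing. By \eqref{eq:types} it annihilates the currents in $\Fil^0+\overline{\Fil^0}$. By \cite[Proposition 2.27]{BCLRJ24}, applied on Kuga--Sato varieties as in \cite[\S7.7]{Shi25}, it therefore defines a linear form on Deligne cohomology. Its value on the regulator of $\cE is_M^n(\phi)$, at a level fixing $x$, is
\begin{equation}\label{eq:pairing}
\int_Y\alpha(\phi)\wedge\iota^*f_2(\pi^\vee)(x)
\end{equation}
up to $\Q^\times$. This pairing is Hecke-equivariant. So it factors through the $\pi_f$-component, which is interior by Fact \ref{fact:stable}(2), and there it is Poincar\'e duality. No condition on $a,b,r,s$ is needed for this. Translating the class or changing its level replaces $x$ by another rational vector.

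Finally, at $w=w_0$ the vector $\alpha_0$ has a non-zero $E$-rational component in every weight line of $W$. Products of non-zero binary forms are non-zero. Hence, by Lemma \ref{lem:branching}, the map \eqref{eq:harmonic} sends $X_{31}\otimes X_{13}\otimes\alpha_0$ to an $E^\times$-multiple of $\varphi_{v,x}$, with $v$ of middle weight $0$. So \eqref{eq:pairing} is, up to $E^\times$, the integral $\mathcal Z$ for $\pi^\vee$ and $m=-1$, evaluated at the component of $\phi$ in $I(-1,\nu^{-1})$. Here $k=n+2$, and Proposition \ref{prop:zeta} gives the result.
\end{proof}

\section{The periods}\label{sec:periods}
In this section $R$ is again arbitrary. The main goal is the following relation.

\begin{theorem}\label{thm:period}
If $\pi$ is stable and generic, then $\Omega(\pi)Q(\pi)\sim\lambda^{1-\kappa}p(\omega)$.
\end{theorem}

\subsection{A non-vanishing twist}
Let $\mathcal J=\mathrm U(1)\ltimes N$, where $\mathrm U(1)$ acts on $e_2$. Fix a non-trivial character of $N_H(\Q)\backslash N_H(\A)$. The corresponding part of $L^2(\mathcal J(\Q)\backslash\mathcal J(\A))$ is the sum of the Weil representations attached to the Hecke characters $\chi$ of $E$ with $\chi|_{\A^\times}=\epsilon$. If $\chi_\infty=(z/\bar z)^e$, the archimedean component has $\mathrm U(1)$-weights $e+\frac12+\Z_{\ge0}$ or $e-\frac12-\Z_{\ge0}$.

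\begin{fact}[\cite{GJR09}; see also \cite{BLX}]\label{fact:FJ}
Consider a cuspidal representation of $U(\A)$ with cuspidal base change $\Pi$. If its restriction to $\mathcal J$ has non-zero projection to the Weil representation attached to $\chi$, then $L(\frac12,\Pi\otimes\chi^{-1})\ne0$.
\end{fact}

\begin{lemma}\label{lem:nonvanishing}
There is a Hecke character $\chi$ with $\chi|_{\A^\times}=\epsilon$, $\chi_\infty=(z/\bar z)^{\ell_2-1/2}$ and $L(\frac12,\Pi^\vee\otimes\chi)\ne0$.
\end{lemma}

\begin{proof}
Take $\varphi\in\pi_f\otimes\pi_1$ whose archimedean component is the highest weight vector of $\vartheta_1$. Since $U(\Q)$ is dense in $U(\R)$, we can translate by $U(\A_f)$ so that $\varphi(1)\ne0$. The form $\varphi$ has middle weight $\ell_2+1$, and it is killed by $P=X_{12}+X_{32}$.

The constant term of $\varphi|_{N(\A)}$ along $N_H$ satisfies a Cauchy--Riemann equation on a compact torus. It is thus constant, and it is zero by cuspidality. So $\varphi|_{\mathcal J}$ has a non-zero projection to the Weil representation attached to some $\chi'$, with $\chi'_\infty=(z/\bar z)^e$. There $P$ lowers weights and acts as a creation or an annihilation operator. A non-zero vector killed by $P$ therefore has weight $e+\frac12$. Hence $e=\ell_2+\frac12$, and $L(\frac12,\Pi\otimes\chi'^{-1})\neq0$ by Fact \ref{fact:FJ}.

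Now apply this to $\pi^\vee$, which replaces $\ell_2$ by $-\ell_2$, and take $\chi=\chi'^{-1}$.
\end{proof}

For any algebraic Hecke character $\eta$ we may take
\begin{equation}\label{eq:twist}
f_i(\pi\otimes\eta)=f_i(\pi)\cdot p(\eta)\,(\eta\circ\bd).
\end{equation}
By \eqref{eq:cm}, twisting multiplies $\Omega Q$ by $p(\eta)^2\overline{p(\eta)}\sim\lambda^{-\kappa(\eta)}p(\eta^2/\eta^c)$. It multiplies $\lambda^{1-\kappa}p(\omega)$ by the same factor. So Theorem \ref{thm:period} is invariant under twisting.

Enlarge $F$ and twist by $\chi\omega^{-1}|\cdot|_E^{-1/2}$, with $\chi$ as in Lemma \ref{lem:nonvanishing}. We may then assume in \S\ref{ss:holo} and \S\ref{ss:whit} that
\begin{equation}\label{eq:normal}
\omega|_{\A^\times}=\epsilon|\cdot|^{-1},\qquad\omega_\infty(z)=z^{\ell_2-1}\bar z^{-\ell_2},
\end{equation}
and that both $\Omega(\pi)$ and the central value $\cL=L(1,\Pi^\vee\otimes\omega)$ are non-zero at one and the same embedding of $F$. Then $\kappa=1$. The central character on $\mathrm U(1)$ gives $\ell_1+\ell_3=\ell_2-1$.

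\subsection{The holomorphic period}\label{ss:holo}
\begin{proposition}\label{prop:doubling}
Under these assumptions, $\cL\sim Q(\pi)\,p(\omega)^{-1}$.
\end{proposition}

\begin{proof}
Let $G^\Box=\GU(\mathcal V\oplus-\mathcal V)=\GU(3,3)$, with base point $(h,\bar h)$. It contains the group $G^\sharp=T\cdot(U\times U)$ of pairs with equal similitudes. Let $P^\Box$ be the stabilizer of the diagonal copy of $\mathcal V$. Let $y$ be the determinant of the action of $P^\Box$ on the quotient by the diagonal, and put
\[
\xi=\omega(y)|y|_E^{-1},\qquad\text{so that}\qquad\xi_\infty=y^{\ell_2-2}\bar y^{-\ell_2-1}.
\]
On $\mathrm U(3,3)$, the unnormalized induction of $\xi$ is the centre of the unitary axis, where Eisenstein series are regular.

Let $\phi_\infty$ be the holomorphic section of scalar weight $3$ with $\phi_\infty(1)=1$. It is the product of the powers $\ell_2-2$ and $-\ell_2-1$ of the two scalar automorphy factors. For an $F$-valued section $\phi$ on $G^\Box(\A_f)$, the Eisenstein series $\cE^\Box(\phi)$ of $\phi_\infty\phi$ is a holomorphic Hermitian modular form of weight $3$. Put
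\[
b^\Sigma=L^\Sigma(1,\epsilon)\,\zeta^\Sigma(2)\,L^\Sigma(3,\epsilon)\in\lambda^6E^\times .
\]

\smallskip\noindent\textbf{Step I.} We show that $\cE^\Box(\phi)$ is $F$-rational (compare \cite{Har08}). Its line bundle is built from the determinants of the two eigenspaces of $\Fil^0\mathrm H_1^{dR}$. At a point cusp, $\Fil^0$ maps isomorphically onto the weight zero quotient, so no period enters the $q$-expansion principle. That principle says that $\sigma$ sends the Fourier coefficients of a form at $g\in G^\Box(\A_f)$ to those of its conjugate at $\diag(u_\sigma,1)g$.

By \cite[\S\S18--19]{Shim97}, the coefficient of $\cE^\Box(\phi)$ at a positive definite matrix $\mathsf h$ is
\[
\frac{c_\infty}{b^\Sigma}\int_{\mathrm{Herm}_3(\Q_\Sigma)}\phi\left(\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}g\right)\psi(-\mathrm{tr}\,\mathsf hx)\,dx
\]
for $\Sigma$ large. The integral stabilizes on large lattices, so it is a finite sum. The archimedean constant satisfies $c_\infty\in\lambda^9(|\lambda|\sqrt D)^{-3}E^\times=\lambda^6E^\times$. Here $|\lambda|^3$ comes from the Gamma function of the cone at $3$, and $\sqrt D^{\,3}$ from the covolume of $\mathrm{Herm}_3(\mathcal O_E)$. Thus $c_\infty/b^\Sigma\in E$.

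Apply $\sigma$ and replace $x$ by $u_\sigma^{-1}x$. Since $\xi(\diag(1,u_\sigma))=\epsilon(u_\sigma)^3=1$, the positive definite coefficients satisfy the required rule. They determine the form, because singular forms on $\mathrm U(3,3)$ have weight at most $2$.

\smallskip\noindent\textbf{Step II.} We choose a differential operator. The weight $3$ lies in the continuous part of the Wallach set \cite{Wal79}. So the module $\mathbb D$ generated by $\phi_\infty$ is unitary for $\mathrm U(3,3)$, and it is free of rank one over the symmetric algebra of the holomorphic tangent space. It has a natural $E$-structure. By unitarity, the space of vectors killed by the antiholomorphic tangent space of $U\times U$ maps isomorphically, over $E$, onto $\Sym(\mathcal N)\otimes\phi_\infty$. Here
\[
\mathcal N=(\mathrm{std}_{\mathrm U(2)}\boxtimes\mathrm{std}_{\mathrm U(2)}^\vee)\oplus(\mathrm{std}_{\mathrm U(1)}^\vee\boxtimes\mathrm{std}_{\mathrm U(1)})
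\]
is the normal space.

For the first factor $U$, the weight of $\phi_\infty$ is $(\ell_2+1,\ell_2+1;\ell_2-2)$. Take the Cartan component of $\Sym(\mathcal N)$ in bidegree $(\ell_1-\ell_2-1,\ \ell_2-\ell_3-1)$. It gives an $E$-rational copy of $\vartheta_1\boxtimes(\vartheta_1^\vee\otimes\xi)$, which generates $\pi_1\boxtimes(\pi_1^\vee\otimes\xi)\subset\mathbb D$. Here $\xi$ also denotes $g\mapsto\xi(g,g)$. This copy defines a homogeneous differential operator over $E$. Let $\mathcal F$ be the result of applying it to $\cE^\Box(\phi)$ and restricting to $G^\sharp$. By Fact \ref{fact:bundles}(1), $\mathcal F$ is an $F$-rational holomorphic form.

Evaluation at $1$ is $E$-rational on $\mathbb D$, by the Iwasawa decomposition of the Lie algebra over $E$. It is $\xi$-equivariant under the diagonal $U(\R)$. On $\pi_1\boxtimes(\pi_1^\vee\otimes\xi)$ it is therefore $c_0$ times the canonical pairing, with $c_0\in E$. We have $c_0\ne0$, since the elements of $\mathbb D$ are real analytic and $P^\Box(\R)G^\sharp(\R)$ is open. So the functions $g\mapsto\Phi(g,1)$, for $\Phi$ in our copy, are $c_0$ times matrix coefficients of $\pi_1$.

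\smallskip\noindent\textbf{Step III.} We project to $\pi$. For a section $\Phi$ and $\varphi\in\pi_f\otimes\pi_1$, the basic identity of the doubling method \cite{PSR87} reads
\[
\int_{U(\Q)\backslash U(\A)}\cE^\Box(\Phi)(g_1,g_2)\,\varphi(g_2)\,\xi(g_2)^{-1}dg_2=\int_{U(\A)}\Phi(g^{-1},1)\,\varphi(g_1g)\,dg.
\]
The places outside $\Sigma\cup\{\infty\}$ contribute $L^\Sigma(1,\Pi^\vee\otimes\omega)/b^\Sigma$ \cite{Li92}. At $p\in\Sigma$, choose a small compact open $K_p\subset U(\Q_p)$. Take $\phi_p$ supported on $P^\Box(\Q_p)(K_p\times1)$ and equal to $1$ on $K_p\times1$. It contributes a rational multiple of the projector onto the $K_p$-invariants.

At infinity, Schur orthogonality gives $c_0/\deg\pi_1$. The formal degree is $\pm\dim R$ divided by the integral of our invariant $4$-form over the compact dual $\mathbb P^2$. That form is a rational multiple of the square of the curvature of the canonical bundle. Hence $\deg\pi_1\sim\lambda^{-2}$.

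Let $(x_j)$ and $(x_j^*)$ be dual bases of the invariants of $\pi_F$ at the chosen level. The component of $\mathcal F$ of type $\pi_f\boxtimes(\pi_f^\vee\otimes\xi)$ is then
\begin{equation}\label{eq:component}
c_1\,\eta\big(\overline{\bd(g_2)}\big)\sum_jf_1(x_j)(g_1)\otimes\overline{f_1(x_j^*)(g_2)},\qquad c_1Q(\pi)\sim\lambda^{-4}\cL,
\end{equation}
where $\eta=\omega^c|\cdot|_E^{-3}=\omega^{-1}|\cdot|_E^{-4}$. Indeed, the basic identity proves this on $U\times U$. Both sides have central character $\omega^3|\cdot|_E^{-3}$, so it holds on $G^\sharp$.

This component is cut out by a Hecke operator over $F$, so it is $F$-rational. The sum in \eqref{eq:component} is rational by Fact \ref{fact:bundles}(2). Since $\bar\bd\circ\bar h$ is the identity, $p(\eta)\,\eta\circ\bar\bd$ is rational on the second factor. Hence $c_1\in Fp(\eta)$. As $c_1\neq0$, we get $c_1\sim p(\eta)\sim\lambda^{-4}p(\omega)^{-1}$. Comparing with \eqref{eq:component} finishes the proof.
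\end{proof}

\subsection{The Whittaker period}\label{ss:whit}
\begin{proposition}\label{prop:coherent}
Under the same assumptions, $\Omega(\pi)\cL\sim1$.
\end{proposition}

\begin{proof}
We have $\ell_1+\ell_3+1=\ell_2$ and $\ell_3+1\le\ell_2\le\ell_1$. So the representation $\rho^\vee$ in \eqref{eq:dolbeault} has an $E$-rational vector $v'$ of weight $(\ell_2,0;\ell_2-1)$. Its character factors through $\GL_2$, where it has rotation weight $1$ and central character $t^{-1}$. Contraction with $v'$ is therefore an $E$-rational map
\[
\iota^*[\rho]\to\Omega_Y^1\otimes\underline\omega^{-1},
\]
where $\underline\omega$ is the bundle of modular forms of weight one. The image $v\in\vartheta_2$ of $X_{31}\otimes v'$ is non-zero, of weight $(\ell_2-1,0;\ell_2)$. Hence $\varphi_{v,x}|_H$ represents an $F$-rational class in $\mathrm H^1(\overline Y,\Omega^1\otimes\underline\omega^{-1})$, where $\overline Y$ is the compactified curve.

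Take $m=1$, so that $k=1$. For $\phi\in I(1,\nu)$, the series $\cE(\phi)$ is one of Hecke's holomorphic Eisenstein series of weight one. Its non-constant Fourier coefficients are $\lambda/L^\Sigma(1,\epsilon)\in E$ times finite sums. These transform under $\sigma$ as in Step I above. The canonical differential of the Tate curve is $\lambda\,dz$, so $\lambda\cE(\phi)$ is an $F$-rational section of $\underline\omega$.

The trace of Serre duality on $\overline Y$ is $\lambda^{-1}\int_Y$ \cite{Har90}. It follows that $\mathcal Z(x,\phi)\in F$. On the other hand $p(\omega\omega^c)\sim\lambda^{-1}$ by \eqref{eq:normal}. So by Proposition \ref{prop:zeta} these integrals span $F\cdot\Omega(\pi)\cL$, which is not zero.
\end{proof}

Propositions \ref{prop:doubling} and \ref{prop:coherent} give $\Omega(\pi)Q(\pi)\sim p(\omega)$ under \eqref{eq:normal}. This proves Theorem \ref{thm:period}.

\subsection{The period of the determinant}
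\begin{lemma}\label{lem:eps}
For every stable $\pi$ and every algebraic Hecke character $\eta$,
\[
\eps(\pi\otimes\eta)\sim\eps(\pi),\qquad\eps(\bar\pi)\sim\eps(\pi^\vee)\sim\eps(\pi)^{-1},\qquad\overline{\eps(\pi)}\sim\eps(\pi).
\]
\end{lemma}

\begin{proof}
First, the section $\eta\circ\bd$ is Betti-rational. By \eqref{eq:twist}, twisting multiplies $\Delta$ by $p(\eta)^3$. It multiplies $\omega^2\omega^c$ by $\eta^3$.

Second, $\int_S$ is a perfect pairing of the Betti structures. So \eqref{eq:PD} gives $\Delta(\pi)\Delta(\pi^\vee)\sim\lambda^6$. Moreover $\bar\pi$ is a twist of $\pi^\vee$.

Finally, let $\theta$ be the automorphism of $G$ which conjugates matrix entries in the basis $e_1,e_2,e_3$. Then $\theta\circ h=\bar h$. By Fact \ref{fact:bundles}, the antilinear map $f\mapsto\overline{f\circ\theta}$ preserves de Rham structures. It also preserves Betti structures, since $\theta$ induces a diffeomorphism of $S(\C)$. It sends $\pi$ to $\pi^\dagger=\overline{\pi\circ\theta}$, whose central character is $\bar\omega^c$. By \eqref{eq:cm} we get $\eps(\pi^\dagger)\sim\overline{\eps(\pi)}$. Now $\pi\circ\theta$ and $\pi^\vee$ have isomorphic restrictions to $U$ \cite[Chapter 4]{MVW87}. Comparing central characters gives $\pi^\dagger\cong\pi\otimes(\nu_0\circ\mathrm N)^{-1}$. Hence $\eps(\pi^\dagger)\sim\eps(\pi)$.
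\end{proof}

\section{The main results on connection to L-values}\label{sec:main}
We return to $R=V(2)$, with \eqref{eq:range} and $n\ge1$.

\subsection{Deligne's rational structure}
View $M$ as a motive $\mathbf M$ over $\Q$. Its Betti realization is $M_B\oplus\mathrm{Fr}_\infty M_B$, where $\mathrm{Fr}_\infty$ is the infinite Frobenius. So its minus part $\mathbf M_B^-$ is identified with $M_B$. The de Rham realization of the sheaf $R$ is $[R]\oplus[\bar R]$, and accordingly
\[
\mathbf M_{dR}=M_{dR}(\pi)\oplus\overline{M_{dR}(\bar\pi)}.
\]
After applying $\mathrm{Fr}_\infty$, the comparison map on the second summand is complex conjugation of differential forms. So the determinant $\delta(\mathbf M)$ of the comparison $\mathbf M_B\to\mathbf M_{dR}$ satisfies $\delta(\mathbf M)^{-1}\sim\Delta(\pi)\overline{\Delta(\bar\pi)}$. By \eqref{eq:types}, $\Fil^0\mathbf M_{dR}$ has the basis $f_1(\pi),\overline{f_1(\bar\pi)}$.

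Deligne's structure is $\cD(\pi)=\delta(\mathbf M)^{-1}\det(\Fil^0\mathbf M_{dR})^{-1}\otimes\det\mathbf M_B^-$; see \cite[\S7.1]{Shi25}. In other words, a class $\mathsf r$ generates $z\,\cD(\pi)$, for $z\in F_\R^\times$, exactly when
\begin{equation}\label{eq:deligne}
f_1(\pi)\wedge\mathsf r\wedge\overline{f_1(\bar\pi)}\ \sim\ z\,\Delta(\pi)\overline{\Delta(\bar\pi)}\;b_M .
\end{equation}

\subsection{The regulator formula}
\begin{proof}[Proof of Theorem \ref{thm:main}]
In the unitary normalization, $L(M,0)$ is the value at $1+n/2>1$. So it is a unit of $F_\R$. The period $\Omega(\pi^\vee)$ is a unit by Theorem \ref{thm:period}. By Proposition \ref{prop:reg}, $\cK(\pi)$ is an $F$-line.

First, let $\mathsf r$ be a generator. Write $\mathsf r\equiv z_2f_2$ modulo $f_1$ and $f_3$, and write $\overline{f_1(\bar\pi)}=z_3f_3$. By \eqref{eq:PD} and Proposition \ref{prop:reg},
\[
z_2\sim\lambda^4p(\omega\omega^c)^2\,\Omega(\pi^\vee)\,L(M,0).
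\]
By \eqref{eq:twist}, $f_1(\bar\pi)$ is $\lambda^{-\kappa}f_1(\pi^\vee)$ times a Betti basis of $\mu^\kappa$. Pairing $\overline{f_1(\bar\pi)}$ with $f_1(\pi^\vee)$ therefore gives
\[
z_3\sim\lambda^{-\kappa-2}Q(\pi^\vee).
\]

Second, Theorem \ref{thm:period} for $\pi^\vee$ reads $\Omega(\pi^\vee)Q(\pi^\vee)\sim\lambda^{1+\kappa}p(\omega)^{-1}$. Hence
\[
z_2z_3\sim\lambda^3p\big(\omega(\omega^c)^2\big)\,L(M,0).
\]
The left side of \eqref{eq:deligne} is $z_2z_3\Delta(\pi)b_M$. So $\cK(\pi)=C\,L(M,0)\cD(\pi)$, where, by \eqref{eq:cm} and Lemma \ref{lem:eps},
\[
C\sim\frac{\lambda^3p\big(\omega(\omega^c)^2\big)}{\overline{\Delta(\bar\pi)}}\sim\overline{\eps(\bar\pi)}^{\,-1}\sim\eps(\pi).
\]

Finally, $\bar\pi$ also satisfies the hypotheses of the theorem, with $V^{b,a}\{s,r\}$ in place of $V$. Its motive, its classes and its $L$-function are those of $\pi$ with the action of $F$ conjugated. Thus $\overline{C(\pi)}\sim C(\bar\pi)\sim\eps(\bar\pi)\sim\eps(\pi)^{-1}$. This shows that $C\overline C\in F^\times$. It lies in $F^+$, because it is fixed by conjugation. Since $\overline C\sim C$ by Lemma \ref{lem:eps}, we also have $C^2\in F^\times$.
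\end{proof}

\subsection{Exact cases of Beilinson's formula}
\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Restricting coefficients to $F_0\subset F^+$ replaces $L(M,0)$ and $C$ by their norms to $F_0\otimes\R$. The norm of $C$ is $\mathrm N_{F^+/F_0}(C\overline C)\in F_0^\times$.

(2) Let $E'/E$ be finite abelian. At small level, $\bd$ gives a map $S\to\mathrm{Spec}\,E'$. So $S\times_EE'$ is a disjoint union of copies of $S$, and we take the classes $\cE is_M^n(\phi)$ on every copy. After enlarging $F$, the motive $M_{E'}$ and its space of regulators are the direct sums of the $M(\pi\otimes\eta)$ and the $\cK(\pi\otimes\eta)$, over the characters $\eta$ of $\mathrm{Gal}(E'/E)$. By Theorem \ref{thm:main} and Lemma \ref{lem:eps}, the constant is $\prod_\eta\eps(\pi\otimes\eta)\sim\eps(\pi)^{[E':E]}$. It lies in $F^\times$ when the degree is even.

(3) By Lemma \ref{lem:eps} it suffices to show that $\eps(\pi_0)\in E^\times$. Consider $\mathsf M=(\wedge^3M(\pi_0))(3)$, of rank one with coefficients in $E$. Poincar\'e duality and the self-duality of $\pi_0$ give a non-degenerate pairing on each of its realizations. Let $b_B$ and $b_{dR}$ be Betti and de Rham bases, so that $b_{dR}=\eps(\pi_0)b_B$. Then
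\[
\eps(\pi_0)^2=t,\qquad\text{where}\quad t=\langle b_{dR},b_{dR}\rangle/\langle b_B,b_B\rangle\in E^\times .
\]
Let $v$ be a finite place of $E$. By Fact \ref{fact:stable}(3) and Chebotarev's theorem, Galois acts trivially on the $v$-adic realization of $\mathsf M$. The $p$-adic de Rham comparison is compatible with Hecke operators and Poincar\'e duality \cite{LLZ23}. It therefore gives $b_{dR}=\eps_vb_B$ with $\eps_v\in B_{dR}^{\mathrm{Gal}(\bar E_v/E_v)}=E_v$ and $\eps_v^2=t$. So $t$ is a square in every $E_v$, and hence in $E$. Since $E\otimes_\Q\R=\C$ is a field, it follows that $\eps(\pi_0)\in E^\times$.
\end{proof}

\end{document}
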